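\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sub}{Sub}
\renewcommand{\emph}[1]{\textbf{#1}}

\begin{document}

\title{The commensurability problem for nonuniform tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
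\maketitle

\begin{abstract}
Farb and Hruska asked for a classification of nonuniform tree lattices up to commensurability, and in particular of those with a fixed quotient. We determine the exact Borel complexity of this problem for every quotient. Given any nonuniform lattice on a tree of bounded valence, commensurability among the lattices with the same edge-indexed quotient is a \emph{universal $K_\sigma$ equivalence relation}. These lattices are classified by a single growth type, but not by countable structures, nor by the orbits of any Polish group action. For lattices on the biregular tree $X_{m,n}$ with quotient a ray, we also show that abstract commensurability is a \emph{universal analytic equivalence relation}.
\end{abstract}

\section{Introduction}

Write $G=\Aut(X)$ for the locally compact group of automorphisms of a locally finite tree~$X$. A subgroup $\Gamma\le G$ is a \emph{lattice} if its vertex stabilizers are finite and
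\[
  \Vol(\Gamma):=\sum_{v\in\Gamma\backslash V(X)}\frac{1}{\abs{\Gamma_v}}<\infty .
\]
It is \emph{uniform} or \emph{nonuniform} according as the sum has finitely or infinitely many terms. When $G\backslash X$ is finite, these notions agree with the ones defined by Haar measure (see \cite{BL}). Lattices $\Gamma$ and $\Gamma'$ are \emph{commensurable} if some finite index subgroup of $\Gamma$ is conjugate in $G$ to a finite index subgroup of~$\Gamma'$. They are \emph{abstractly commensurable} if they have isomorphic finite index subgroups.

For uniform lattices there is nothing to classify: by theorems of Leighton \cite{Le} and Bass--Kulkarni \cite{BK}, any two of them are commensurable. Nonuniform lattices behave differently. On the biregular tree $X_{m,n}$ with $m,n\ge3$, every positive real number occurs as a covolume, by work of Bass--Lubotzky and Rosenberg (see \cite{BL,FH}). Farb--Hruska \cite{FH} then introduced the quotient growth and stabilizer growth of a lattice, and used them to find uncountably many commensurability classes of each covolume. They posed the problem of classifying the nonuniform lattices in $\Aut(X_{m,n})$ up to commensurability \cite[Problem~1.3]{FH}, and singled out the case of lattices with a fixed quotient, such as a ray. The problem was extended to polyhedral complexes in \cite{FHT}.

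Say that two lattices have the \emph{same quotient} if they have the same orbits on the vertices and on the oriented edges of~$X$. The orders of their stabilizers are then proportional, so none of the commensurability invariants above can tell them apart. Our main result shows that \textit{every} infinite quotient nevertheless carries a large family of lattices, within which commensurability can be described exactly.

\begin{theorem}[Main theorem, informal statement]\label{thm:informal}
Let $X$ be a tree of bounded valence, and let $\Gamma_0$ be any nonuniform lattice in $\Aut(X)$. There are lattices $\Gamma_x$ with the same quotient as $\Gamma_0$, depending continuously on a sequence $x\in\N^\N$, such that the orders of the stabilizers do not depend on $x$, and
\[
  \Gamma_x\text{ and }\Gamma_y\text{ are commensurable}
  \quad\Longleftrightarrow\quad \sup_j\abs{x_j-y_j}<\infty .
\]
\end{theorem}

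Theorem~\ref{thm:main} gives the full statement. In the other direction, one growth type, in the sense of \cite{FH}, is enough to classify all lattices.

\begin{theorem}\label{thm:introinvariant}
There is an explicit Borel assignment of a function $F_\Gamma\colon\N\to\N$ to each lattice $\Gamma\le\Aut(X)$ such that $\Gamma$ and $\Gamma'$ are commensurable if and only if $F_\Gamma$ and $F_{\Gamma'}$ have the same growth type.
\end{theorem}

The invariant $F_\Gamma$ comes from a soft compactness argument, and we do not claim that it is easy to compute. Theorem~\ref{thm:informal} shows that no simpler kind of invariant can be complete. The standard language for such statements is Borel reducibility (see \S\ref{subsec:Borel}). Rosendal \cite{Ro} proved that the relation $\sup_j\abs{x_j-y_j}<\infty$ is universal among $K_\sigma$ equivalence relations, so we obtain a dichotomy.

\begin{corollary}\label{cor:dichotomy}
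Let $X$ be a tree of bounded valence, and let $\mathcal L$ be the set of lattices with the same quotient as a given lattice $\Gamma_0$. If $\Gamma_0$ is uniform, then all members of $\mathcal L$ are commensurable. Otherwise commensurability on $\mathcal L$ is a universal $K_\sigma$ equivalence relation, and in particular is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{corollary}

The last assertion rules out any Borel classification by real numbers, by countable groups, rings or graphs up to isomorphism, or by unitary representations of a countable group up to equivalence. For biregular trees, the next corollary settles both forms of the Farb--Hruska problem in the sense of Borel reducibility.

\begin{corollary}\label{cor:biregular}
Let $m,n\ge3$ and $r>0$. Commensurability is a universal $K_\sigma$ equivalence relation on each of the following sets of lattices in $\Aut(X_{m,n})$: the nonuniform lattices, the nonuniform lattices of covolume~$r$, and the lattices whose quotient is the Nagao ray of Example~\ref{ex:Nagao}.
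\end{corollary}

For lattices satisfying Mostow rigidity, abstract commensurability is essentially the same as commensurability. For tree lattices it is strictly harder, even over a ray.

\begin{theorem}\label{thm:abstract}
Let $m,n\ge3$. Abstract commensurability of lattices in $\Aut(X_{m,n})$ whose quotient is the Nagao ray is a universal analytic equivalence relation. In particular, it is not Borel.
\end{theorem}

We also obtain $K_\sigma$ universality for nonuniform lattices on right-angled buildings, including the thick Bourdon buildings (Theorem~\ref{thm:buildings}).

The closest earlier results on Borel complexity concern other classes of objects. S.~Thomas showed that quasi-isometry of locally finite graphs is a universal $K_\sigma$ relation \cite{Th1}, whereas abstract commensurability of finitely generated groups is only as complex as their isomorphism \cite{Th2}. Conjugacy of discrete subgroups of Lie groups is treated by Bergfalk--Smythe \cite{BS}.

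The main difficulty in Theorem~\ref{thm:informal} is to \textit{produce} commensurabilities. A single passage to a finite index subgroup must change infinitely many of the $x_j$, independently of one another. We store each $x_j$ as the rank of one diagonal block of a bilinear form, and use the form to define a central extension of a locally finite $p$--group. A bounded change of $x$ changes the form by a block diagonal matrix whose blocks have bounded rank. Such a matrix usually has infinite rank, but its off-diagonal blocks can be filled in so that the rank becomes finite. The $p$--group is chosen so that the off-diagonal blocks are coboundaries, and a form of finite rank vanishes on a subgroup of finite index.

The commensurators of some lattices with quotient a ray are known to be dense \cite{AR}. Our construction leaves the following question open.

\begin{problem}
Find the complexity of commensurability among the lattices in $\Aut(X_{m,n})$ with dense commensurator.
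\end{problem}

\section{Preliminaries}

Throughout, $\N=\{0,1,2,\dots\}$.

\subsection{Edge-indexed graphs and orderings}\label{subsec:indexed}

Our references for this material are \cite{BL} and \cite{Se}. Each oriented edge $e$ of a graph has a terminal vertex $\partial e$ and a reverse $\bar e\neq e$.

\begin{convention}
We assume that the lattice $\Gamma_0$ of Theorem~\ref{thm:informal} inverts no edge. This can be arranged by subdividing $X$. All the automorphisms that we construct, including the conjugating ones, preserve each $\Gamma_0$--orbit, so they act on the original tree.
\end{convention}

Let $A=\Gamma_0\backslash X$. For $e\in E(A)$, the \emph{index} $i(e)$ is the number of lifts of $e$ that end at a given lift of $\partial e$. Divide the orders of the vertex and edge stabilizers of $\Gamma_0$ by their greatest common divisor. The result is the \emph{primitive ordering} $N\colon V(A)\amalg E(A)\to\{1,2,\dots\}$. Its values have no common factor, and
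\[
  N(\partial e)=i(e)N(e),\qquad N(\bar e)=N(e).
\]

\begin{lemma}\label{lem:prime}
If $X$ has bounded valence and $\Gamma_0$ is nonuniform, then there is a prime $p$ such that each power of $p$ divides $N(a)$ for some $a\in V(A)$.
\end{lemma}

\begin{proof}
A prime larger than all the valences divides no index. Since $A$ is connected, such a prime has the same multiplicity in every value of $N$, and this multiplicity must be zero. So only finitely many primes divide values of~$N$. But $N$ is unbounded, because the infinite sum $\sum_{a\in V(A)}1/N(a)$ converges.
\end{proof}

\begin{example}\label{ex:Nagao}
Let $m,n\ge3$, and let $A$ be the ray with vertices $a_0,a_1,\dots$ and an edge $e_j$ from $a_j$ to $a_{j+1}$. Put $d_j=n-1$ for odd $j$ and $d_j=m-1$ for even~$j$. The \emph{Nagao ray} is $A$ with the indices determined by
\[
  N(a_0)=m,\qquad N(e_0)=1,\qquad N(a_j)=N(e_j)=d_1\dotsm d_j\quad(j\ge1).
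\]
The graph of cyclic groups with these orders defines a nonuniform lattice $\Gamma_0\le\Aut(X_{m,n})$. A lattice has \emph{quotient the Nagao ray} if it has the same quotient as $\Gamma_0$. In this example we take $p$ to be a prime factor of $m-1$.
\end{example}

\subsection{The space of lattices}\label{subsec:space}

Here and in Section~\ref{sec:Invariants}, $X$ may be any connected, locally finite simplicial graph, and $G$ any closed subgroup of $\Aut(X)$. Fix a vertex $o$, and let $B_R$ be the ball of radius $R$ about~$o$. The \emph{$R$--pattern} of a closed subgroup $\Lambda\le G$ is the finite set
\[
  \Lambda[R]=\bigl\{\gamma|_{B_R}:\gamma\in\Lambda,\ d(o,\gamma o)\le R\bigr\}.
\]
For each $R$ there are finitely many $R$--patterns, and $\Lambda[R+1]$ determines $\Lambda[R]$. Let $\Sub(G)$ be the space of closed subgroups with the Chabauty topology. Thus $\Lambda_j\to\Lambda$ means that for each $R$ we have $\Lambda_j[R]=\Lambda[R]$ for all large~$j$. This space is compact and metrizable, and $G$ acts continuously on it by conjugation.

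Whether two given vertices or edges lie in one $\Lambda$--orbit is determined by a pattern, and $\abs{\Lambda_v}$ is a supremum of continuous functions of~$\Lambda$. Hence $\Vol$ is a Borel function, and all the sets of lattices in the introduction are Borel.

\subsection{Borel reducibility}\label{subsec:Borel}

Let $E$ and $E'$ be equivalence relations on standard Borel spaces. Then $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $\Phi$ with $x\,E\,y\Leftrightarrow\Phi(x)\,E'\,\Phi(y)$. A relation on a Polish space is $K_\sigma$ if it is a countable union of compact sets. A relation is \emph{analytic} if it is a Borel image of a standard Borel space (see \cite{Ke}). We call $E$ \emph{universal} for a class of equivalence relations if every member of the class reduces to $E$, and $E$ reduces to some member.

Let $\ell_\infty$ be the relation $\sup_j\abs{x_j-y_j}<\infty$ on $\N^\N$.

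\begin{theorem}[Rosendal \cite{Ro}; Kechris--Louveau \cite{KL}]\label{thm:known}
The relation $\ell_\infty$ is a universal $K_\sigma$ equivalence relation. It is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{theorem}

The second assertion is proved in \cite{KL} for eventual agreement of sequences in the Cantor set. That relation is $K_\sigma$, so it reduces to $\ell_\infty$ by the first assertion.

\section{Commensurability invariants}\label{sec:Invariants}

We now prove Theorem~\ref{thm:introinvariant}. The first step shows that commensurability is $K_\sigma$. The second is a direct version, for this relation, of Rosendal's reduction to~$\ell_\infty$.

\subsection{The commensurability distance}

For $\Lambda,\Lambda'\in\Sub(G)$, let $\delta(\Lambda,\Lambda')$ be the least $k\in\N$ for which there is $g\in G$ with $d(o,go)\le k$ such that $g\Lambda g^{-1}\cap\Lambda'$ has index at most $2^k$ in both $g\Lambda g^{-1}$ and~$\Lambda'$. Put $\delta=\infty$ if there is no such~$k$. The function $\delta$ is symmetric, satisfies the triangle inequality, and is finite exactly on commensurable pairs.

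\begin{lemma}\label{lem:closed}
For each $k$, the set $\{\delta\le k\}\subseteq\Sub(G)\times\Sub(G)$ is compact.
\end{lemma}

\begin{proof}
Suppose $\Lambda_j\to\Lambda$ and $\Lambda'_j\to\Lambda'$, where $g_j$ witnesses $\delta(\Lambda_j,\Lambda'_j)\le k$. The $g_j$ lie in a compact set, so we may assume $g_j\to g$. Then $d(o,go)\le k$, and $H_j=g_j\Lambda_jg_j^{-1}$ converges to $H=g\Lambda g^{-1}$.

Take any $2^k+1$ elements $h_i\in H$, and write $h_i=\lim_j h_{i,j}$ with $h_{i,j}\in H_j$. There are $i\ne i'$ such that $h_{i,j}^{-1}h_{i',j}\in\Lambda'_j$ for infinitely many~$j$. Hence $h_i^{-1}h_{i'}\in\Lambda'$, and so $[H:H\cap\Lambda']\le2^k$. The other index is bounded in the same way.
\end{proof}

\subsection{Pattern growth type}

As in \cite{FH}, two functions $F,F'\colon\N\to\N$ have the same \emph{growth type} if there are $\alpha,\beta\in\N$ with $F(k)\le\alpha F'(k+\beta)$ and $F'(k)\le\alpha F(k+\beta)$ for all~$k$.

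List as $(R_j,\pi_j)_{j\in\N}$ the pairs consisting of a radius $R$ and an $R$--pattern, and let $O_j$ be the compact open set $\{\Lambda:\Lambda[R_j]=\pi_j\}$.

\begin{defn}
For $\Gamma\in\Sub(G)$, put
\[
  \rho_\Gamma(j)=\min\Bigl\{j,\ \min_{\Lambda\in O_j}\delta(\Gamma,\Lambda)\Bigr\},
  \qquad
  F_\Gamma(k)=2^{\,j^2+\rho_\Gamma(j)}\ \text{ for } j=\lfloor\sqrt k\rfloor .
\]
The \emph{pattern growth type} of $\Gamma$ is the growth type of the nondecreasing function $F_\Gamma$.
\end{defn}

\begin{theorem}\label{thm:invariant}
The map $\Gamma\mapsto\rho_\Gamma$ is Borel, and
\[
  \delta(\Gamma,\Gamma')=\sup_j\abs{\rho_\Gamma(j)-\rho_{\Gamma'}(j)} .
\]
Thus commensurability on $\Sub(G)$ is Borel reducible to $\ell_\infty$, and pattern growth type is a complete commensurability invariant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:closed}, each set $\{\Gamma:\rho_\Gamma(j)\le k\}$ is compact, so $\rho$ is Borel. The triangle inequality shows that the supremum is at most $\delta(\Gamma,\Gamma')$.

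Suppose the supremum is $k<\infty$. For each $R$, let $j$ be the index of the pair $(R,\Gamma'[R])$. Then $\rho_{\Gamma'}(j)=0$, so $\rho_\Gamma(j)\le k$. For large $R$ we have $j>k$, so there is $\Lambda_R$ with $\Lambda_R[R]=\Gamma'[R]$ and $\delta(\Gamma,\Lambda_R)\le k$. Since $\Lambda_R\to\Gamma'$, Lemma~\ref{lem:closed} gives $\delta(\Gamma,\Gamma')\le k$.

If $\rho_\Gamma-\rho_{\Gamma'}$ is bounded, then clearly $F_\Gamma$ and $F_{\Gamma'}$ have the same growth type. For the converse, evaluate at $k=j^2$, and note that $\lfloor\sqrt{j^2+\beta}\rfloor=j$ once $2j\ge\beta$.
\end{proof}

\section{Constructions of lattices}

We attach a $p$--group to a weighted graph in \S\ref{subsec:groups}. In \S\ref{subsec:change} we show that a bounded change of the weights gives a commensurable group, and in \S\ref{subsec:recover} that the weights can be recovered up to bounded error. In \S\ref{subsec:lattices} we turn these groups into lattices with a prescribed quotient.

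\subsection{Weighted graphs and their associated $p$--groups}\label{subsec:groups}

Our groups are a variant of those that Mekler \cite{Me} used to encode graphs in nilpotent groups. In place of one generator, each vertex carries an infinite dimensional space with a form of finite rank.

Fix a prime $p$, and write $\F=\Z/p\Z$. Let $\Delta$ be a nonempty countable simplicial graph, and choose a linear order on its vertex set~$T$. Two vertices are \emph{separated} if they are distinct and not adjacent. For $t\in T$, let $V_t$ be the $\F$--vector space with basis $\{\mathbf a_{t,i},\mathbf b_{t,i}:i\ge1\}$, and let $V=\bigoplus_tV_t$. We write $u_t$ for the component of $u\in V$ in $V_t$, and $\alpha_{t,i}(u)$, $\beta_{t,i}(u)$ for the coefficients of $\mathbf a_{t,i}$, $\mathbf b_{t,i}$ in~$u$. Put
\[
  M=\bigoplus_{s<t\text{ separated}}V_s\wedge V_t\ \subseteq\ {\textstyle\bigwedge^2}V,
  \qquad
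  B(u,v)=\sum_{s<t\text{ separated}}u_s\wedge v_t\in M .
\]

A \emph{weight} is a function $w\colon T\to\N$. It defines a bilinear form
\[
  \omega_w(u,v)=\sum_{t\in T}\ \sum_{i=1}^{w(t)}\alpha_{t,i}(u)\,\beta_{t,i}(v).
\]
Let $P^w$ be the set $V\times M\times\F$ with the product
\[
  (u,z,c)\cdot_w(v,z',c')=\bigl(u+v,\ z+z'+B(u,v),\ c+c'+\omega_w(u,v)\bigr).
\]
Since $B$ and $\omega_w$ are bilinear, $P^w$ is a central extension of $V$ by $M\times\F$. In particular it is a countably infinite, locally finite $p$--group. Its underlying set does not depend on~$w$.

A bar denotes the projection $P^w\to V$. If $\ov g=u$ and $\ov h=v$, then
\begin{equation}\label{eqn:commutator}
  [g,h]=\bigl(0,\ B(u,v)-B(v,u),\ \omega_w(u,v)-\omega_w(v,u)\bigr).
\end{equation}
For $Q\le P^w$ and $t\in T$, let $Q(t)$ be the subgroup $\{g\in Q:\ov g\in V_t\}$.

\begin{lemma}\label{lem:relabel}
If $\pi\in\Aut(\Delta)$, then $P^{w\circ\pi}\cong P^w$.
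\end{lemma}

\begin{proof}
It is enough to show that $P^w$ does not depend, up to isomorphism, on the order of~$T$. Let $B'$ be defined by a second order, and put $r(u)=\sum u_s\wedge u_t$, summed over the separated pairs $s<t$ that the second order reverses. Then $B(u,v)-B'(u,v)=r(u+v)-r(u)-r(v)$. So $(u,z,c)\mapsto(u,z-r(u),c)$ is an isomorphism.
\end{proof}

\subsection{Bounded changes of weight}\label{subsec:change}

A \emph{shear} is a permutation of $V\times M\times\F$ of the form
\[
  (u,z,c)\mapsto\bigl(u,z,c+\chi(u,z)\bigr),
\]
where $\chi\colon V\times M\to\F$ is any function.

\begin{proposition}\label{prop:change}
Suppose that the weights $w$ and $w'$ agree outside a set $I$ of pairwise separated vertices, and that $\abs{w-w'}\le D$. Then there are a subset $Q$, which is a subgroup of index at most $p^D$ in both $P^w$ and $P^{w'}$, and a shear $\theta$ with $\theta(Q)=Q$, such that
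\[
  \theta(g\cdot_wh)=\theta(g)\cdot_{w'}\theta(h)
  \qquad\text{for all }g\in Q\text{ and }h\in P^w .
\]
\end{proposition}

\begin{proof}
Each $t\in I$ contributes at most $D$ terms $\pm\alpha_{t,i}(u)\beta_{t,i}(v)$ to $\omega_{w'}-\omega_w$. So there are linear functionals $\lambda_{t,j},\mu_{t,j}$ on $V_t$, possibly zero, with
\[
  (\omega_{w'}-\omega_w)(u,v)=\sum_{t\in I}\sum_{j=1}^D\lambda_{t,j}(u_t)\,\mu_{t,j}(v_t).
\]
Vectors in $V$ have finite support, so $\lambda_j(u)=\sum_{t\in I}\lambda_{t,j}(u_t)$ and $\mu_j(u)=\sum_{t\in I}\mu_{t,j}(u_t)$ are linear functionals on~$V$. For distinct $s,t\in I$, let $\eta_{st}=\sum_j\lambda_{s,j}\otimes\mu_{t,j}$, a bilinear form on $V_s\times V_t$. Then
\begin{equation}\label{eqn:completion}
  (\omega_{w'}-\omega_w)(u,v)=\sum_{j=1}^D\lambda_j(u)\mu_j(v)-\eta(u,v),
  \qquad
  \eta(u,v):=\sum_{s\ne t}\eta_{st}(u_s,v_t).
\end{equation}
Here and below, $s$ and $t$ range over~$I$.

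We show that $\eta$ is a coboundary. Since the vertices of $I$ are pairwise separated, there is a linear functional $\kappa$ on $M$ with
\[
  \kappa(x\wedge y)=\eta_{st}(x,y)-\eta_{ts}(y,x)\qquad(s<t,\ x\in V_s,\ y\in V_t).
\]
Put $q(u)=\sum_{s<t}\eta_{ts}(u_t,u_s)$. Then
\begin{align*}
  \kappa\bigl(B(u,v)\bigr)&=\sum_{s<t}\bigl(\eta_{st}(u_s,v_t)-\eta_{ts}(v_t,u_s)\bigr),\\
  q(u+v)-q(u)-q(v)&=\sum_{s<t}\bigl(\eta_{ts}(u_t,v_s)+\eta_{ts}(v_t,u_s)\bigr),
\end{align*}
and the two lines add up to $\eta(u,v)$.

Let $\theta$ be the shear given by $\chi(u,z)=-q(u)-\kappa(z)$, and let
\[
  Q=\{g:\lambda_1(\ov g)=\dots=\lambda_D(\ov g)=0\}.
\]
This is a $\theta$--invariant subgroup of index at most $p^D$ for both products. If $\ov g=u$ and $\ov h=v$, then $\theta(g)\cdot_{w'}\theta(h)$ and $\theta(g\cdot_wh)$ have the same first two coordinates, and their last coordinates differ by $(\omega_{w'}-\omega_w+\eta)(u,v)$. By (\ref{eqn:completion}), this vanishes when $g\in Q$.
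\end{proof}

\subsection{Recovering the weights}\label{subsec:recover}

The next proposition will be applied both to finite subgroups and to finite index subgroups of~$P^w$.

\begin{proposition}\label{prop:recover}
Suppose $\Delta$ has no cycles of length $3$ or $4$. Let $\Delta'$ be an induced subgraph in which every vertex has valence at least two. Let $w,w'$ be weights on $\Delta$, let $D\in\N$, and put
\[
  U_t=\operatorname{span}\{\mathbf a_{t,i},\mathbf b_{t,i}:i\le w(t)+D+4\}.
\]
Let $Q\le P^w$ be such that $\ov{Q(t)}\cap U_t$ has codimension at most $D$ in $U_t$ for each $t\in\Delta'$. Then for each injective homomorphism $\phi\colon Q\to P^{w'}$ there is an injective, adjacency preserving map $f\colon\Delta'\to\Delta$ such that
\[
  \phi\bigl(Q(t)\bigr)\subseteq P^{w'}\bigl(f(t)\bigr)
  \quad\text{and}\quad
  w(t)\le w'\bigl(f(t)\bigr)+D
  \qquad\text{for all }t\in\Delta'.
\]
\end{proposition}

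\begin{proof}
Write $u\perp v$ if $B(u,v)=B(v,u)$, that is, if
\begin{equation}\label{eqn:perp}
  u_r\otimes v_{r'}=v_r\otimes u_{r'}\qquad\text{for all separated }r,r' .
\end{equation}
By (\ref{eqn:commutator}), commuting elements $g,h$ satisfy $\ov g\perp\ov h$. If $v_{r'}\neq0$, then (\ref{eqn:perp}) forces $u_r$ to be a multiple of~$v_r$. This proves:
\begin{itemize}
\item[$(*)$] Let $L\le V$ be a subspace whose projection to $V_r$ has dimension at least two. If $u\perp v$ for all $u\in L$, then $v_{r'}=0$ for every $r'$ separated from~$r$.
\end{itemize}

For $s\in\Delta'$, let $H_s$ consist of the $g\in Q$ such that $\ov g$ lies in the span of the $\mathbf a_{s,i}$. This group is abelian, and $\dim\ov{H_s}\ge4$ by the hypothesis on~$Q$. Put $L_s=\ov{\phi(H_s)}$. Let $\sigma(s)$ be the set of $r\in T$ such that the projection of $L_s$ to $V_r$ has dimension at least two.

\medskip\noindent\textit{Step 1. If $s,s'\in\Delta'$ are separated, then some $r\in\sigma(s)$ is separated from some $r'\in\sigma(s')$.}

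For $r\notin\sigma(s)$, the projection $L_s\to V_r$ is a linear functional $\lambda_r$ times a fixed nonzero vector. Any two elements of $L_s$ satisfy (\ref{eqn:perp}), so $\lambda_r$ and $\lambda_{r'}$ are linearly dependent whenever $r,r'\notin\sigma(s)$ are separated. Three independent functionals $\lambda_r$ would thus give a triangle in~$\Delta$. Hence the $\lambda_r$ span a space of dimension at most two. Their common kernel defines a subgroup $H'_s\le H_s$ of index at most~$p^2$. We have $\dim\ov{H'_s}\ge2$, and $\ov{\phi(H'_s)}$ is supported on $\sigma(s)$.

By (\ref{eqn:commutator}), the group $[H'_s,H'_{s'}]$ is isomorphic to $\ov{H'_s}\otimes\ov{H'_{s'}}$, so it has order at least~$p^4$. If no vertex of $\sigma(s)$ were separated from a vertex of $\sigma(s')$, then $\phi$ would map this group into $\{0\}\times\{0\}\times\F$, which has order~$p$.

\medskip\noindent\textit{Step 2. Definition of $f$.}

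Let $t\in\Delta'$, and choose distinct neighbors $s,s'$ of $t$ in~$\Delta'$. They are separated, so Step~1 provides $r$ and~$r'$. The group $Q(t)$ commutes with $H_s$ and $H_{s'}$. By $(*)$, the space $\ov{\phi(Q(t))}$ is supported on the vertices separated from neither $r$ nor~$r'$. These are the common neighbors of $r$ and $r'$. There is at most one of them, since $\Delta$ has no $4$--cycle.

On the other hand, $t$ is separated from any neighbor of $s$ in $\Delta'$ other than $t$, so $\sigma(t)$ is nonempty by Step~1. Therefore there is a vertex $f(t)$ with $\ov{\phi(Q(t))}\subseteq V_{f(t)}$ and $\sigma(t)=\{f(t)\}$.

\medskip\noindent\textit{Step 3. The map $f$ is injective and preserves adjacency.}

By Step~1, separated vertices have separated images. By $(*)$, the images of adjacent vertices are not separated. Suppose that $s,t$ are adjacent and $f(s)=f(t)$. Choose a neighbor $s'\ne s$ of $t$ in~$\Delta'$. Then $f(s')$ is separated from $f(s)$ but not from $f(t)$, a contradiction.

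\medskip\noindent\textit{Step 4. Comparison of weights.}

Let $r=f(t)$. The equations $\beta_{r,i}=0$ for $i\le w'(r)$ define an abelian subgroup of index $p^{w'(r)}$ in $P^{w'}(r)$. So $Q(t)$ has an abelian subgroup $H$ of index at most $p^{w'(r)}$. Let $S\le U_t$ be the span of the $\mathbf a_{t,i},\mathbf b_{t,i}$ with $i\le w(t)$. Then $\ov H\cap S$ has codimension at most $D+w'(r)$ in~$S$. The alternating form $\omega_w(u,v)-\omega_w(v,u)$ is nondegenerate on $S$ and vanishes on $\ov H\cap S$. Hence this codimension is at least $\frac12\dim S=w(t)$.
\end{proof}

\subsection{Lattices with a prescribed quotient}\label{subsec:lattices}

Let $X$ be a tree of bounded valence and $\Gamma_0\le G=\Aut(X)$ a nonuniform lattice. Take $A$ and $N$ as in \S\ref{subsec:indexed}, and let $p$ be any prime as in Lemma~\ref{lem:prime}. We will make all the groups $P^w$ act on one graph lying between $X$ and~$A$.

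The quotient $\Pi$ of $P^w$ by the central subgroup $\{0\}\times\{0\}\times\F$ does not depend on~$w$. It is a countably infinite, locally finite $p$--group, so it is the union of a chain $\Pi_0<\Pi_1<\dotsb$ with $\abs{\Pi_k}=p^k$. Let $P_0$ be trivial, and for $k\ge1$ let $P_k\le P^w$ be the preimage of $\Pi_{k-1}$. Then $\abs{P_k}=p^k$. The partition of $V\times M\times\F$ into left cosets of $P_k$ does not depend on $w$, and every shear permutes its parts.

Let $C_d$ denote the subgroup of order $d$ in $\Q/\Z$. For $a\in V(A)\amalg E(A)$, write $N(a)=p^{k(a)}d(a)$ with $p\nmid d(a)$. Let $C$ be the group generated by all the $C_{d(a)}$, and put
\[
  K^w=P^w\times C,\qquad K_a=P_{k(a)}\times C_{d(a)}\le K^w .
\]
Then $\abs{K_a}=N(a)$, and $K_e=K_{\bar e}$ is a subgroup of index $i(e)$ in $K_{\partial e}$. The intersection of all the $K_a$ is trivial, because $N$ is primitive. The $K_a$ with $a\in V(A)$ generate $K^w$, by the choice of~$p$.

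Let $Y$ be the graph whose vertices and edges are the pairs $(a,gK_a)$, where $g\in K^w$ and $a$ is a vertex or an edge of $A$ respectively. The edge $(e,gK_e)$ has reverse $(\bar e,gK_e)$ and terminal vertex $(\partial e,gK_{\partial e})$. Note that $Y$ does not depend on~$w$. For fixed $g$, the pairs $(a,gK_a)$ form a copy of~$A$. The copies for $g$ and $gh$ meet when $h$ lies in some $K_a$, so $Y$ is connected.

In both $X$ and $Y$, each vertex over $\partial e$ is the terminal vertex of exactly $i(e)$ edges over~$e$. Working outward from $o$ one sphere at a time, we can therefore build a covering map $X\to Y$ that commutes with the projections to~$A$. Fix such a covering, sending $o$ to a vertex of the form $y_0=(a,K_a)$.

Let $W$ be the group of permutations of the set $K^w$ that permute the left cosets of $K_a$ for every~$a$. This group does not depend on $w$, and it acts on $Y$ preserving each fiber over~$A$. The action is faithful, since $\bigcap_agK_a=\{g\}$. Each $K^w$ is a subgroup of $W$, acting by left multiplication. Each shear, extended by the identity on $C$, also lies in~$W$.

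For a linear functional $\lambda$ on $V$, the shear with $\chi(u,z)=\lambda(u)$ is an automorphism of every~$K^w$. For each $\ell\in\N$, fix an $\ell$--dimensional space of functionals, and let $\Theta_\ell\le W$ be the resulting group of $p^\ell$ shears. It normalizes $K^w$, meets $K^w$ trivially, and fixes~$y_0$.

\begin{defn}
Let $\Gamma^w_\ell\le G$ be the group of all lifts to $X$ of elements of $K^w\Theta_\ell$. Write $\Gamma^w$ for this group when $\ell=0$.
\end{defn}

\begin{proposition}\label{prop:lattices}
The groups just defined have the following properties.
\begin{enumerate}
\item $\Gamma^w$ is a lattice with the same quotient as $\Gamma_0$. The stabilizer of a vertex or edge over $a$ is isomorphic to $K_a\le K^w$.
\item $\Gamma^w_\ell$ contains $\Gamma^w$ with index $p^\ell$ and has the same quotient. Its stabilizers have orders $p^\ell N(a)$.
\item The map $w\mapsto\Gamma^w_\ell$ is continuous on $\N^T$.
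\item If $w-w'$ is bounded and supported on pairwise separated vertices, then $\Gamma^w$ and $\Gamma^{w'}$ are commensurable. The conjugating element can be chosen to preserve each $\Gamma_0$--orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $X$ is the universal cover of $Y$, the lifts of elements of $W$ form a group $\widetilde W\le G$ with an exact sequence
\[
  1\to\pi_1(Y)\to\widetilde W\to W\to1 .
\]
The group $\widetilde W$ preserves each fiber of $X\to A$. The group $\pi_1(Y)$ is simply transitive on each fiber of $X\to Y$, and $K^w$ is transitive on each fiber of $Y\to A$. So the $\Gamma^w$--orbits are the fibers of $X\to A$, and stabilizers in $\Gamma^w$ map isomorphically onto stabilizers in~$K^w$. This gives (1), and (2) follows.

For (3), let $g\in K^w$ and $\theta\in\Theta_\ell$. The vertex $g\theta y_0=(a,gK_a)$ does not depend on~$w$. So the pairs $(g,\theta)$ moving $y_0$ a distance at most $R$ form a finite set independent of~$w$. The $R$--pattern of $\Gamma^w_\ell$ is determined by the restrictions of these elements to the image of $B_R$ in~$Y$. These restrictions are determined by finitely many products in $K^w$, and hence by finitely many values of~$w$.

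For (4), take $Q$ and $\theta$ from Proposition~\ref{prop:change}. That proposition says that $\theta\in W$ conjugates the finite index subgroup $Q\times C$ of $K^w$ onto the finite index subgroup $Q\times C$ of $K^{w'}$. Now take preimages in~$\widetilde W$.
\end{proof}

\section{Realizing different equivalence relations}

It remains to choose the graph $\Delta$ and the weights. One choice proves the main theorem, and a second proves Theorem~\ref{thm:abstract}.

\subsection{Arbitrary quotients and covolumes}\label{subsec:main}

Let $\Delta$ be the disjoint union of cycles $\Delta_j$ of length $j+5$, for $j\in\N$, and choose a vertex $t_j\in\Delta_j$. For $x\in\N^\N$, let $w_x$ be the weight with $w_x(t_j)=x_j$ that vanishes elsewhere.

\begin{lemma}\label{lem:finite}
Suppose that every finite subgroup of $P^{w_x}$ has a subgroup of index at most $p^D$ that embeds in $P^{w_y}$. Then $x_j\le y_j+D$ for all~$j$.
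\end{lemma}

\begin{proof}
Fix $j$, and take $U_t$ as in Proposition~\ref{prop:recover}, with $w=w_x$. Let $H$ be the finite group generated by the elements $(u,0,0)$ with $u\in U_t$ and $t\in\Delta_j$. Let $Q\le H$ have index at most $p^D$ and embed in $P^{w_y}$. For $t\in\Delta_j$ we have $[H(t):Q(t)]\le p^D$ and $\ov{H(t)}=U_t$. So Proposition~\ref{prop:recover} applies with $\Delta'=\Delta_j$. The map $f$ sends $\Delta_j$ onto a cycle of the same length, which can only be $\Delta_j$. Hence $x_j\le w_y(f(t_j))+D\le y_j+D$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a tree of bounded valence, and let $\Gamma_0\le\Aut(X)$ be a nonuniform lattice with primitive ordering~$N$. Let $p$ be as in Lemma~\ref{lem:prime}, and let $\ell\in\N$. There is a continuous family $(\Gamma_x)_{x\in\N^\N}$ of lattices, with the same quotient as $\Gamma_0$ and with stabilizer orders $p^\ell N$, for which the following are equivalent:
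\begin{enumerate}
\item[\textup{(a)}] $\sup_j\abs{x_j-y_j}<\infty$;
\item[\textup{(b)}] $\Gamma_x$ and $\Gamma_y$ are commensurable;
\item[\textup{(c)}] $\Gamma_x$ and $\Gamma_y$ are abstractly commensurable;
\item[\textup{(d)}] each of $\Gamma_x$, $\Gamma_y$ has a finite index subgroup that embeds in the other.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Gamma_x=\Gamma_\ell^{w_x}$. Proposition~\ref{prop:lattices} gives the continuity, the quotient and the stabilizer orders. Conditions (b)--(d) are unchanged on passing to finite index subgroups, so we may assume $\ell=0$. Then (a) implies (b) by Proposition~\ref{prop:lattices}(4). Clearly (b) implies (c), and (c) implies (d).

Suppose that $\Lambda\le\Gamma_x$ has index at most $p^D$ and embeds in~$\Gamma_y$. Let $H$ be a finite subgroup of $P^{w_x}$. By the choice of $p$, it lies in $K_a$ for some vertex $a$, so we may regard $H$ as a subgroup of~$\Gamma_x$. Then $H\cap\Lambda$ has index at most $p^D$ in~$H$. Its image in $\Gamma_y$ is finite, and so fixes a vertex of~$X$. Thus $H\cap\Lambda$ embeds in $P^{w_y}\times C$, and since it is a $p$--group, it embeds in $P^{w_y}$. Lemma~\ref{lem:finite} gives $x_j\le y_j+D$ for all~$j$. By symmetry, (d) implies (a).
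\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:dichotomy} and \ref{cor:biregular}]
The uniform case is the theorem of Bass--Kulkarni \cite{BK}. Consider a Borel set of lattices that contains a family $(\Gamma_x)$ as in Theorem~\ref{thm:main}. Then $\ell_\infty$ reduces to commensurability on this set, and Theorem~\ref{thm:invariant} gives a reduction in the other direction. With Theorem~\ref{thm:known}, this proves everything except the assertion about covolume~$r$.

For that assertion, assume $n\le m$. By \cite[\S4.2]{FH}, every sufficiently large real number is the covolume of a nonuniform lattice in $\Aut(X_{m,n})$ that has vertex stabilizers of order $(n-1)^j$ for all $j\ge0$. Let $p$ be a prime factor of $n-1$, and for a large $\ell$ take such a lattice $\Gamma_0$ of covolume $p^\ell r$. It has a trivial stabilizer, so its stabilizer orders are given by~$N$. The lattices $\Gamma_x$ with stabilizer orders $p^\ell N$ then have covolume~$r$.
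\end{proof}

\subsection{Abstract commensurability}

Now take the Nagao ray as the quotient, with $p\mid m-1$. For the next lemma, $\Delta$ is arbitrary.

\begin{lemma}\label{lem:cusp}
If $P^w\cong P^{w'}$, then $\Gamma^w\cong\Gamma^{w'}$. If $\Gamma^w$ and $\Gamma^{w'}$ are abstractly commensurable, then so are $P^w$ and $P^{w'}$.
\end{lemma}

\begin{proof}
The ray in $Y$ formed by the pairs $(a,K_a)$ lifts to a fundamental domain for $\Gamma^w$ in~$X$. The map $\Gamma^w\to K^w$ identifies the stabilizers along it with the $K_a$, compatibly with inclusions. We have $K_{e_0}=1$ and $K_{e_j}=K_{a_j}$ for $j\ge1$. Also $K_{a_0}=C_m$, since $p\nmid m$. By Bass--Serre theory,
\[
  \Gamma^w\cong C_m*\Omega^w,\qquad\Omega^w=\bigcup_{j\ge1}K_{a_j}=P^w\times C',
\]
where $C'\le C$ does not depend on~$w$. This proves the first assertion.

By the Kurosh theorem, an infinite torsion subgroup of $\Gamma^w$ lies in a conjugate of $\Omega^w$, and distinct conjugates of $\Omega^w$ meet trivially. So if $\Lambda\le\Gamma^w$ has finite index, its maximal infinite torsion subgroups are its intersections with the conjugates of~$\Omega^w$. An isomorphism between finite index subgroups of $\Gamma^w$ and $\Gamma^{w'}$ therefore gives one between finite index subgroups of $\Omega^w$ and $\Omega^{w'}$. Restrict it to the elements of $p$--power order.
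\end{proof}

Let $\Sigma$ be the collection of finite subsets of $\N$ with at least three elements. For the rest of this subsection, $\Delta$ is the graph obtained by joining $j\in\N$ to $\sigma\in\Sigma$ by a path of length two whenever $j\in\sigma$. It has no cycle of length less than eight, and the vertices in $\N\amalg\Sigma$ are pairwise separated. The vertices in $\N$ have infinite valence, those in $\Sigma$ have finite valence at least three, and the rest have valence two. It follows that $\Aut(\Delta)$ is the group of permutations of~$\N$.

The next proposition adapts the coding of analytic relations by trees due to Louveau--Rosendal \cite{LR}. The passage from embeddings to a permutation by a Cantor--Bernstein argument is modeled on the treatment of Schauder bases by Ferenczi--Louveau--Rosendal \cite{FLR}.

\begin{proposition}\label{prop:coding}
Let $E$ be an analytic equivalence relation on $\{0,1\}^\N$. There are weights $w_x$ supported on $\N\amalg\Sigma$, depending continuously on $x\in\{0,1\}^\N$, such that $x\,E\,y$ if and only if $w_x-w_y\circ\pi$ is bounded for some $\pi\in\Aut(\Delta)$.
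\end{proposition}

\begin{proof}
Write $x|k$ for the initial segment of $x$ of length~$k$. Since $E$ is analytic, there is a set $S$ of triples of finite sequences such that
\[
  x\,E\,y\quad\Longleftrightarrow\quad
  \text{there is }\xi\in\N^\N\text{ with }(x|k,\ \xi|k,\ y|k)\in S\text{ for all }k\ge1 .
\]
Let $\mathcal T_x$ be the set of tuples $(u_0,s_1,u_1,\dots,s_r,u_r)$, with $r\ge0$, such that for some $k\ge1$ we have
\[
  u_i\in\{0,1\}^k,\qquad s_i\in\N^k,\qquad u_0=x|k,\qquad (u_{i-1},s_i,u_i)\in S\quad(1\le i\le r).
\]
The \emph{label} of such a tuple is~$u_r$. Put $\tau\le\tau'$ if the two tuples have the same $r$ and each entry of $\tau$ is an initial segment of the corresponding entry of~$\tau'$. These partially ordered sets have two properties.
\begin{itemize}
\item[(i)] If $y\,E\,x$, there is a label preserving order embedding $\mathcal T_x\to\mathcal T_y$. Indeed, if $\xi$ witnesses $y\,E\,x$, we may prefix each tuple with the two entries $y|k$ and $\xi|k$.
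\item[(ii)] If $\mathcal T_y$ contains an infinite chain whose labels are initial segments of $x$, then $y\,E\,x$. Indeed, the unions of the entries along the chain give a finite sequence of points from $y$ to $x$, with witnesses that consecutive points are equivalent.
\end{itemize}

The tuples $(x|k)$ form an infinite chain $J_x\subseteq\mathcal T_x$. Fix an enumeration of all possible tuples, and identify $\mathcal T_x$ with $\N$ by listing its members in order. The $j$th member is a locally constant function of~$x$. Fix also an injection $\nu$ from the set of finite binary sequences to~$\N$. For $\sigma\in\Sigma$, let $h_x(\sigma)$ be the size of the largest chain of $\mathcal T_x$ contained in~$\sigma$. Define
\[
  w_x(j)=\nu(\text{label of }j)^2\quad(j\in\N),\qquad
  w_x(\sigma)=\lfloor\log_2h_x(\sigma)\rfloor\quad(\sigma\in\Sigma).
\]
These weights depend continuously on~$x$.

Suppose $x\,E\,y$. Apply the Cantor--Bernstein construction to the embeddings in both directions given by~(i). We obtain a label preserving bijection $\pi\colon\mathcal T_x\to\mathcal T_y$ and a partition of $\mathcal T_x$ into two parts, each of which $\pi$ maps order isomorphically onto its image. At least half of any finite chain lies in one part. So $h_x(\sigma)$ and $h_y(\pi\sigma)$ differ by a factor of at most two, and $\abs{w_x-w_y\circ\pi}\le1$.

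Conversely, suppose $\abs{w_x-w_y\circ\pi}\le D$. Only finitely many pairs of distinct squares differ by at most $D$, and the members of $J_x$ have distinct labels. So $\pi$ preserves the labels of all but finitely many members of~$J_x$. If $\sigma\subseteq J_x$ has $2^{D+2}$ elements, then $w_y(\pi\sigma)\ge2$, so $\pi\sigma$ is not an antichain. By Ramsey's theorem, $\pi(J_x)$ contains an infinite chain. After discarding finitely many of its members, we conclude from (ii) that $y\,E\,x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
The elements of a discrete subgroup of $G$ can be enumerated by Borel functions of the subgroup \cite[Theorem~12.13]{Ke}. Abstract commensurability then asserts that some subset of $\N\times\N$ is the graph of an isomorphism between finite index subgroups. So it is analytic.

Every analytic equivalence relation reduces to one on $\{0,1\}^\N$: embed its domain as a Borel subset, and extend the relation by equality. So let $E$ and $w_x$ be as in Proposition~\ref{prop:coding}. We show that the continuous map $x\mapsto\Gamma^{w_x}$ reduces $E$ to abstract commensurability.

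Suppose $x\,E\,y$, and choose $\pi$ with $w_x-w_y\circ\pi$ bounded. By Proposition~\ref{prop:lattices}(4), $\Gamma^{w_x}$ is commensurable with $\Gamma^{w_y\circ\pi}$. The latter is isomorphic to $\Gamma^{w_y}$ by Lemmas \ref{lem:relabel} and~\ref{lem:cusp}.

Conversely, suppose $\Gamma^{w_x}$ and $\Gamma^{w_y}$ are abstractly commensurable. By Lemma~\ref{lem:cusp}, there is an isomorphism $\phi\colon Q\to Q'$ between subgroups of $P^{w_x}$ and $P^{w_y}$ of index at most $p^D$, for some~$D$. Apply Proposition~\ref{prop:recover}, with $\Delta'=\Delta$, to $\phi$ and to $\phi^{-1}$, obtaining maps $f$ and~$f'$. Then $Q(t)\subseteq Q(f'f(t))$ for each~$t$. Since $\ov{Q(t)}\ne0$, this forces $f'f(t)=t$. Likewise $ff'$ is the identity. So $f\in\Aut(\Delta)$, and the two weight inequalities give $\abs{w_x-w_y\circ f}\le D$. Hence $x\,E\,y$.

Finally, there are analytic equivalence relations that are not Borel, so a universal one is not Borel.
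\end{proof}

\subsection{Right-angled buildings}

Let $\Lambda$ be a graph product of nontrivial finite groups $G_u$ over a finite graph with vertex set~$S$. The associated \emph{right-angled building} $\B$ has the elements of $\Lambda$ as its chambers and the cosets $gG_u$ as its panels. A subgroup of $\Aut(\B)$ with finite chamber stabilizers is a lattice when the reciprocals of their orders, summed over the orbits of chambers, have finite sum. A.~Thomas \cite{ThA} showed how to extend tree lattices to such buildings. We use a direct form of her idea.

\begin{theorem}\label{thm:buildings}
Suppose there are distinct nonadjacent $s,t\in S$ with $\abs{G_s},\abs{G_t}\ge3$. Then commensurability of nonuniform lattices in $\Aut(\B)$ is a universal $K_\sigma$ equivalence relation.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:invariant}, applied to the adjacency graph of the chambers, reduces commensurability to~$\ell_\infty$. We construct a reduction the other way.

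Let $X=X_{m,n}$ be the Bass--Serre tree of $\Lambda_0=G_s*G_t$, and identify its unoriented edges with~$\Lambda_0$. Let $G^+\le\Aut(X)$ be the subgroup preserving each of the two classes of vertices. For $u\in S\setminus\{s,t\}$, let $\Lambda_u\le\Lambda_0$ be generated by those of $G_s,G_t$ whose vertex is adjacent to~$u$. The left cosets of $\Lambda_u$ are the single edges, or the stars of the vertices in one class, or the whole edge set. In each case $G^+$ permutes them.

Let $J$ be the graph product of copies $G_{u,c}$ of $G_u$, for $u\in S\setminus\{s,t\}$ and $c\in\Lambda_0/\Lambda_u$, where $G_{u,c}$ commutes with $G_{u',c'}$ if $u,u'$ are adjacent and $c\cap c'\neq\emptyset$. Then $G^+$ acts on $J$ by permuting the factors. A comparison of presentations gives $\Lambda=J\rtimes\Lambda_0$. In these coordinates, the panels containing the chamber $(k,e)$ are
\[
  (k,eG_s),\qquad(k,eG_t),\qquad(kG_{u,e\Lambda_u},e)\quad(u\ne s,t).
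\]
So $J\rtimes G^+$ acts faithfully on $\B$ by $(k,\gamma)(k',e)=(k\,\gamma(k'),\gamma e)$.

Take the family $\Gamma_x$ of Theorem~\ref{thm:main} for the Nagao ray, with $\ell=0$ and with $w_x$ as in \S\ref{subsec:main}. These lattices lie in $G^+$, and so do the conjugating elements from Proposition~\ref{prop:lattices}(4). The chamber orbits and chamber stabilizers of $J\rtimes\Gamma_x$ correspond to the edge orbits and edge stabilizers of~$\Gamma_x$. Hence $J\rtimes\Gamma_x$ is a nonuniform lattice in $\Aut(\B)$. It depends continuously on $x$, because the action of $\gamma\in G^+$ on finitely many chambers is determined by its action on finitely many edges.

If $x-y$ is bounded, then $J\rtimes\Gamma_x$ and $J\rtimes\Gamma_y$ are commensurable. Conversely, suppose they are commensurable. Then for some $D$, each chamber stabilizer of either lattice has a subgroup of index at most $p^D$ that embeds in a chamber stabilizer of the other. The chamber stabilizers of $J\rtimes\Gamma_x$ are isomorphic to the groups $K_e\le P^{w_x}\times C$, and every finite subgroup of $P^{w_x}$ lies in one of these. The same holds for~$y$. So Lemma~\ref{lem:finite} shows that $x-y$ is bounded.
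\end{proof}

\end{document}
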